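\documentclass[11pt,a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Del}{\Delta_r}

\begin{document}

\title{A Short Proof of the Uniqueness of Axisymmetric Vortices\\ in the Magnetic Ginzburg--Landau Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Murakami's theorem that the magnetic Ginzburg--Landau equations have exactly one axisymmetric vortex for each winding number \(n\geq1\) and each coupling constant \(\lambda>0\).
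No sign condition is imposed on the profiles.
The proof compares one solution with the dilations of another.
Two maximum principles show that a bound by the dilation with factor \(s\geq1\) implies the same bound with factor \(s^{n/(n+1)}\), so the optimal factor is \(1\).
The uniqueness argument needs no minimization, no virial identity, and no decay estimate at infinity.
\end{abstract}

\section{Introduction and main result}

Vortices in superconductors~\cite{Ab} and in the Abelian--Higgs model~\cite{NO} are described by critical points of
\[
  \mathcal E(\psi,A)=\frac12\int_{\R^2}\left\{|(\nabla-iA)\psi|^2+|\operatorname{curl}A|^2+\frac{\lambda}{4}(1-|\psi|^2)^2\right\}\dd x .
\]
The unknowns are \(\psi:\R^2\to\mathbb C\) and \(A:\R^2\to\R^2\), and \(\lambda>0\) is called the coupling constant.
An \emph{axisymmetric vortex} with winding number \(n\geq1\) is a critical point given in polar coordinates by
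\[
  \psi=f(r)e^{in\theta},\qquad A=\frac{na(r)}{r}(-\sin\theta,\cos\theta),
\]
with real profiles \(f\) and \(a\).
Writing \(\Del f:=f''+f'/r\), the Euler--Lagrange equations become
\begin{equation}\label{eq:EL}
\begin{aligned}
  \Del f&=\varphi f,\qquad \varphi:=\frac{n^2(1-a)^2}{r^2}-\frac{\lambda}{2}(1-f^2),\\
  \left(\frac{a'}{r}\right)'&=-\frac{f^2(1-a)}{r},
\end{aligned}
\end{equation}
and they are supplemented by
\begin{equation}\label{eq:bc}
  f(0^+)=a(0^+)=0,\qquad f(\infty)=a(\infty)=1 .
\end{equation}

\begin{definition}[Radial solutions]
Following~\cite{Mu}, by a \emph{radial solution} we mean any pair \((f,a)\in C^2((0,\infty))^2\) for which \eqref{eq:EL} holds and the limits in \eqref{eq:bc} are attained.
Neither finite energy nor a sign of \(f\) is assumed.
\end{definition}

Existence is classical. Berger and Chen~\cite{BC} proved, by minimizing the energy in the axisymmetric class, that
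\emph{for every integer \(n\geq1\) and every \(\lambda>0\) there is at least one radial solution}.
As in~\cite{Mu}, we quote this result. It plays no part in the proof of uniqueness or positivity.

At \(\lambda=1\), uniqueness of finite-energy vortices goes back to Taubes~\cite{T1,T2}.
Clemons~\cite{Cl} treated \(\lambda\) near \(1\), and Alama, Bronsard, and Giorgi~\cite{ABG} treated positive solutions with \(\lambda\geq4n^2\).
The general case was settled recently by Murakami~\cite{Mu}.
He solves an obstacle problem, with the help of a lattice inequality for the energy, to produce a third solution above two given ones.
He then shows that ordered solutions coincide, using a virial identity that rests on estimates at the origin and exponential decay at infinity.

The aim of this paper is to give a shorter and more elementary proof of his theorem.

\begin{theoremA}[Uniqueness; Murakami~\cite{Mu}]\label{thm:A}
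Let \(n\geq1\) and \(\lambda>0\).
Then there is exactly one radial solution \((f,a)\), and it satisfies \(f(r)>0\) for all \(r>0\).
\end{theoremA}

We first show directly that every radial solution has \(f>0\) and \(0\leq rf'\leq nf\).
For two radial solutions \((f,a)\), \((g,b)\) and a number \(s\geq1\), we then prove the chain of implications
\[
  f\leq s\,g(s\,\cdot)
  \quad\Longrightarrow\quad a\leq b(s\,\cdot)
  \quad\Longrightarrow\quad f\leq g(s\,\cdot)
  \quad\Longrightarrow\quad f\leq \sigma\,g(\sigma\,\cdot),
\]
where \(\sigma:=s^{n/(n+1)}\).
Hence the least admissible \(s\) equals \(1\), and the theorem follows by symmetry.
The prefactor \(s\) in the first inequality is the natural one, because \((s\,g(s\,\cdot),b(s\,\cdot))\) solves the second equation of \eqref{eq:EL} exactly.
This lets us treat the two equations one after the other.

The individual tools are known.
Rescaled barriers were used by Ignat, Nguyen, Slastikov, and Zarnescu~\cite{INSZ} to prove uniqueness for scalar equations of Ginzburg--Landau type.
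Optimizing over a family of barriers is the idea behind the sliding method~\cite{BN} and Krasnosel'skii's uniqueness argument for concave operators~\cite{Kr}.
The quotient comparison in Lemma~\ref{lem:compare} is a one-dimensional form of the argument of Brezis and Oswald~\cite{BO}, and the proof of Lemma~\ref{lem:shape}(ii) is modeled on the Sonin--P\'olya theorem~\cite[\S7.31]{Sz}.
The computation in Lemma~\ref{lem:shape}(i) appears in the proof of~\cite[Proposition~4.4]{Mu}.
The properties listed in Section~2 are familiar for positive solutions; in~\cite{Mu}, positivity of an arbitrary solution is obtained only as a consequence of uniqueness.

Section~2 contains the two lemmas on a single solution, and Section~3 contains the comparison lemma and the proof of Theorem~\ref{thm:A}.

\section{Properties of radial solutions}

Let \((f,a)\) be a radial solution and put \(w:=1-a\). Then
\begin{equation}\label{eq:w}
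  \left(\frac{w'}{r}\right)'=\frac{f^2w}{r},\qquad w(0^+)=1,\qquad w(\infty)=0 .
\end{equation}
Each of \(f\) and \(w\) is a nonzero solution of a homogeneous linear equation with continuous coefficients on \((0,\infty)\).
Therefore neither of them vanishes identically on an interval.

\begin{lemma}\label{lem:shape}
Every radial solution satisfies the following in \((0,\infty)\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
  \item \(0<w\leq1\) and \(w'\leq0\).
  \item \(0<f\leq1\) and \(f'\geq0\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i)
By \eqref{eq:w},
\[
  \left(\frac{ww'}{r}\right)'=\frac{w'^2+f^2w^2}{r}\geq0 .
\]
If \(ww'\) were positive at some point, then \((w^2)'/r\) would stay above a positive constant from that point on, contrary to \(w(\infty)=0\).
So \(w^2\) is nonincreasing.
A zero of \(w\) would therefore make \(w\) vanish on a half-line, which is impossible.
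Since \(w(0^+)=1\), assertion (i) follows.

(ii)
It suffices to show that \(|f|\) is nondecreasing.
Indeed, \(f\) then has no zero, since otherwise it would vanish on an interval, and (ii) follows from \(f(\infty)=1\).

Suppose instead that \(c:=\sup_{(0,\rho]}|f|>|f(\rho)|\) for some \(\rho>0\).
Since \(f(0^+)=0\), we have \(c=|f(r_1)|\) for some \(r_1\in(0,\rho)\).
At this point \(f'=0\) and \(c^2\varphi=ff''\leq0\).
As \(w(r_1)>0\), the definition of \(\varphi\) forces \(c<1\).
Hence there is a first \(r_2>\rho\) with \(|f(r_2)|=c\), and \(|f|\leq c<1\) on \([r_1,r_2]\).
Define
\[
  H(r):=(rf')^2+n^2w^2(c^2-f^2)-\frac{\lambda}{4}r^2\left\{(1-f^2)^2-(1-c^2)^2\right\}.
\]
We have \(((rf')^2)'=2r^2\varphi ff'\) by \eqref{eq:EL}, and this cancels the other terms of \(H'\) that contain \(f'\). Thus
\[
  H'=2n^2ww'(c^2-f^2)-\frac{\lambda}{2}r\left\{(1-f^2)^2-(1-c^2)^2\right\}.
\]
By (i), \(H'\leq0\) on \([r_1,r_2]\), and \(H'(\rho)<0\).
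Therefore \(H(r_2)<H(r_1)=0\).
But \(H(r_2)=(r_2f'(r_2))^2\geq0\), a contradiction.
\end{proof}

\begin{lemma}\label{lem:power}
Every radial solution has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
  \item The function \(r^{-n}f(r)\) is nonincreasing. Equivalently, \(rf'\leq nf\).
  \item As \(r\downarrow0\), \(r^{-n}f(r)\) tends to a finite positive limit.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)
Fix \(R>0\) and put \(u(r):=f(R)(r/R)^n-f(r)\).
Lemma~\ref{lem:shape} gives \(r^2\varphi\leq n^2\) and \(f>0\), so \(r^2\Del u\geq n^2u\).
Thus \(u\) has no positive local maximum.
Since \(u(0^+)=u(R)=0\), we get \(u\leq0\) on \((0,R)\), which is (i).

(ii)
By (i), we only need to bound \(r^{-n}f\) from above on \((0,1]\).
Integrating \((w'/r)'\leq1/r\) over \((r,1)\) gives
\[
  -w'(r)\leq r\bigl(|w'(1)|+\log(1/r)\bigr)\leq|w'(1)|+1\qquad(0<r\leq1).
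\]
Hence \(1-w=O(r)\), and there is a constant \(C>0\) such that
\[
  n^2-r^2\varphi=n^2(1-w^2)+\frac{\lambda}{2}r^2(1-f^2)\leq Cr\qquad(0<r\leq1).
\]
The function \(y:=rf'/f\) takes values in \([0,n]\) and satisfies \(ry'=r^2\varphi-y^2\).
Consequently, on \((0,1]\),
\[
  -n\bigl(\log(r^{-n}f)\bigr)'=\frac{n(n-y)}{r}\leq\frac{n^2-y^2}{r}
  =y'+\frac{n^2-r^2\varphi}{r}\leq y'+C .
\]
Integration over \((r,1)\) yields \(n\log\bigl(r^{-n}f(r)/f(1)\bigr)\leq n+C\).
\end{proof}

\section{Proof of uniqueness}

\begin{lemma}\label{lem:compare}
Let \((f,a)\) and \((g,b)\) be radial solutions, and let \(s\geq1\).
If \(f(r)\leq s\,g(sr)\) for all \(r>0\), then
\[
  a(r)\leq b(sr)\qquad\text{and}\qquad f(r)\leq g(sr)\qquad\text{for all }r>0 .
\]
\end{lemma}

\begin{proof}
Put \(w:=1-a\), \(w_s(r):=1-b(sr)\), and \(g_s(r):=g(sr)\).
Rescaling \eqref{eq:EL}, we find
\[
  w_s''-\frac{w_s'}{r}=s^2g_s^2w_s,\qquad
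  \Del g_s=\varphi_sg_s,\qquad
  \varphi_s:=\frac{n^2w_s^2}{r^2}-\frac{\lambda s^2}{2}(1-g_s^2).
\]

\textbf{Step 1.}
We show that \(w_s\leq w\), which is the first assertion.
Since \(0<f\leq sg_s\) and \(w_s>0\), the difference \(u:=w_s-w\) satisfies
\[
  u''-\frac{u'}{r}=s^2g_s^2w_s-f^2w\geq f^2u .
\]
So \(u\) has no positive local maximum.
As \(u(0^+)=u(\infty)=0\), it follows that \(u\leq0\).

\textbf{Step 2.}
We show that \(h:=f/g_s\leq1\).
By Lemma~\ref{lem:power}(ii), \(h\) extends continuously to \([0,\infty)\), and \(h(\infty)=1\).
Set
\[
  W:=rg_s^2h'=rf'g_s-rg_s'f .
\]
Since \(0\leq rf'\leq nf\) and \(0\leq rg_s'\leq ng_s\), we have \(|W|\leq nfg_s\).
Thus \(W\) also extends continuously to \([0,\infty)\), with \(W(0)=0\).
Moreover, \(W'=rfg_s(\varphi-\varphi_s)\), where
\begin{equation}\label{eq:diff}
  \varphi-\varphi_s=\frac{n^2(w^2-w_s^2)}{r^2}+\frac{\lambda s^2-\lambda}{2}(1-g_s^2)+\frac{\lambda}{2}(f^2-g_s^2).
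\end{equation}
The first term on the right is nonnegative by Step~1, and the second is nonnegative because \(s\geq1\) and \(0<g_s\leq1\).
Hence \(W'(r)>0\) at every \(r>0\) where \(h(r)>1\).

Suppose that \(\sup h>1\).
The supremum is then attained at some \(r_0\in[0,\infty)\), and \(W(r_0)=0\) whether \(r_0=0\) or \(r_0>0\).
On a small interval \((r_0,r_0+\delta)\) we have \(h>1\), hence \(W'>0\), hence \(W>0\).
This means that \(h'>0\) there, which contradicts the maximality of \(h(r_0)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A radial solution exists by~\cite{BC}, and \(f>0\) by Lemma~\ref{lem:shape}(ii).
Given two radial solutions \((f,a)\) and \((g,b)\), consider the closed set
\[
  S:=\{s\geq1:\ f(r)\leq s\,g(sr)\ \text{ for all }r>0\}.
\]
By Lemma~\ref{lem:power}(ii) and \eqref{eq:bc}, the number \(K:=\sup f/g\) lies in \([1,\infty)\).
Since \(g\) is nondecreasing, \(K\in S\).
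So \(S\) has a least element \(s\).
Put \(\sigma:=s^{n/(n+1)}\in[1,s]\).
Lemma~\ref{lem:compare} and Lemma~\ref{lem:power}(i) give
\[
  f(r)\leq g(sr)\leq\left(\frac{s}{\sigma}\right)^ng(\sigma r)=\sigma\,g(\sigma r)\qquad\text{for all }r>0 .
\]
Thus \(\sigma\in S\), so that \(s\leq s^{n/(n+1)}\), and therefore \(s=1\).
Lemma~\ref{lem:compare} with \(s=1\) now gives \(f\leq g\) and \(a\leq b\).
Exchanging the two solutions, we conclude that \((f,a)=(g,b)\).
\end{proof}

\begin{remark}
The same argument compares different coupling constants.
Suppose that \((f,a)\) has coupling \(\lambda\) and \((g,b)\) has coupling \(\mu\).
In \eqref{eq:diff}, \(\lambda s^2-\lambda\) is then replaced by \(\mu s^2-\lambda\), so Lemma~\ref{lem:compare} holds for \(s\geq s_0:=\max\{1,\sqrt{\lambda/\mu}\}\).
Repeating the last proof with \(S\cap[s_0,\infty)\) and \(\sigma:=\max\{s_0,s^{n/(n+1)}\}\) gives \(f\leq g(s_0\,\cdot)\) and \(a\leq b(s_0\,\cdot)\).
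Hence, if \((f_\lambda,a_\lambda)\) denotes the radial solution with coupling \(\lambda\), then for \(\lambda\leq\mu\) and \(r>0\),
\[
  f_\lambda(r)\leq f_\mu(r)\leq f_\lambda\bigl(\sqrt{\mu/\lambda}\;r\bigr),\qquad
  a_\lambda(r)\leq a_\mu(r)\leq a_\lambda\bigl(\sqrt{\mu/\lambda}\;r\bigr).
\]
The lower bounds are the non-strict form of the monotonicity proved in~\cite[Proposition~4.4]{Mu}.
\end{remark}

\end{document}
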